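\documentclass[11pt,DIV=12,a4paper,oneside,headings=small,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tE}{\vartheta_{\mathrm{E}}}
\newcommand{\tL}{\vartheta_{\mathrm{L}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sampling and equidistribution theorems for elliptic second order operators: a proof without chaining}
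\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sampling and equidistribution theorems of Tautenhahn and Veseli\'c bound a solution of an elliptic differential inequality with Lipschitz leading coefficients by its restriction to evenly spread small balls. They hold on $\RR^d$ and, uniformly in the side length, on cubes. We give a short, self-contained proof of both theorems. One Carleman estimate is applied once around each ball, and the resulting inequalities are added. No interpolation inequality and no chain of balls is needed, however large the Lipschitz constant is. The Carleman estimate itself is derived with a single multiplier.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{scale-free unique continuation estimate} says that a fixed fraction of the $L^2$-mass of an eigenfunction lies on any set which contains a ball of radius $\delta$ in each unit cell. The fraction is a power of $\delta$ and does not depend on the size of the domain. One speaks of a \emph{sampling theorem} on $\RR^d$ and of an \emph{equidistribution theorem} on cubes.

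For Schr\"odinger operators such a bound was obtained by Rojas-Molina and Veseli\'c \cite{RV13}, who built on the work of Bourgain and Kenig \cite{BK05}. Versions for spectral projectors followed in \cite{Kle13,NTTV18}. Variable leading coefficients were treated by Borisov, Tautenhahn and Veseli\'c \cite{BTV17}, using the Carleman estimate of Naki\'c, Rose and Tautenhahn \cite{NRT19}, provided that the Lipschitz constant is small. Tautenhahn and Veseli\'c removed this restriction in \cite{TV20}; we always refer to the corrected version \cite{TV25}. Their theorems yield eigenvalue lifting and Wegner estimates, see \cite{TV25,DV20}.

The proof in \cite{TV25}, which is the only one known to us, also starts from the estimate of \cite{NRT19}. It passes through a three annuli inequality, a multiplicative interpolation inequality, and a chaining argument carried out in all cells at once. For the Laplacian, \cite[Section~5]{TV25} contains a much shorter argument: add up the local inequalities and absorb the contribution of the outer annuli. In \cite[Remark~5.2]{TV25} this argument is found to extend only to slowly varying coefficients.

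We show that adding and absorbing works for every Lipschitz constant. The obstruction arises when the Carleman weight is replaced by a power of the distance, and it disappears if one uses instead that the weight is strictly monotone. The explicit constants of \cite{NRT19} are then no longer needed, and what remains of the Carleman estimate has a proof of little more than a page, which we include. Apart from basic facts on Sobolev spaces, the only result we quote is interior $H^2$-regularity.

Section~\ref{sec:results} states the theorems, and Section~\ref{sec:discussion} compares the proof with earlier work. The proof occupies Sections~\ref{sec:carleman} to~\ref{sec:covering}. The reflection needed for cubes is in Appendix~\ref{sec:extension}.

\section{Notation and main results}\label{sec:results}

Let $d\in\NN$ and $L\in\NN\cup\{\infty\}$. We write $\Lambda_L=(-L/2,L/2)^d$, so that $\Lambda_\infty=\RR^d$. The open ball with radius $r$ and center $z$ is $B(r,z)$, and $\lVert\cdot\rVert_\Omega$ is the norm of $L^2(\Omega)$.

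Let $A=(a^{ij})\colon\Lambda_L\to\RR^{d\times d}$ be symmetric. We assume that there are $\tE\ge1$ and $\tL\ge0$ with
\begin{equation}\label{eq:A}
 \tE^{-1}|\xi|^2\le \xi^\T A(x)\xi\le\tE|\xi|^2
 \quad\text{and}\quad
 \lVert A(x)-A(y)\rVert_\infty\le\tL|x-y|
\end{equation}
for $x,y\in\Lambda_L$ and $\xi\in\RR^d$, the matrix norm being the row sum norm. Thus $A$ extends continuously to $\overline{\Lambda_L}$. Given $b\in L^\infty(\Lambda_L;\CC^d)$ and $c\in L^\infty(\Lambda_L;\CC)$, let $H_L$ be the m-sectorial operator associated with the form
\[
 (u,v)\mapsto\int_{\Lambda_L}\bigl(\nabla\overline v^{\,\T}A\nabla u+(b^\T\nabla u+cu)\,\overline v\bigr),
 \qquad u,v\in H_0^1(\Lambda_L).
\]
We use only that every $\psi\in\Dom(H_L)$ lies in $H_0^1(\Lambda_L)$ and satisfies, as a distribution,
\[
 H_L\psi=-P\psi+b^\T\nabla\psi+c\psi,\qquad\text{where}\quad P\psi:=\diver(A\nabla\psi).
\]

\begin{definition}
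A sequence $Z=(z_j)_{j\in\ZZ^d}$ in $\RR^d$ is \emph{$(1,\delta)$-equidistributed} if $B(\delta,z_j)\subset\Lambda_1+j$ for every $j$. In this case we put $\cS_{\delta,Z}=\bigcup_{j\in\ZZ^d}B(\delta,z_j)$.
\end{definition}

For a bounded measurable function $V$ on $\Lambda_L$ we abbreviate
\begin{equation}\label{eq:M}
 M=1+\lVert V\rVert_\infty^{2/3}+\lVert b\rVert_\infty^2+\lVert c\rVert_\infty^{2/3}.
\end{equation}

\begin{theorem}[Sampling Theorem]\label{thm:sampling}
There is $N=N(d,\tE,\tL)>0$ with the following property. Let $L=\infty$, and let $V\in L^\infty(\RR^d)$, $\psi\in\Dom(H_\infty)$ and $\zeta\in L^2(\RR^d)$ satisfy $|H_\infty\psi|\le|V\psi|+|\zeta|$ almost everywhere. If $\delta\in(0,1/2)$ and $Z$ is $(1,\delta)$-equidistributed, then
\[
 \lVert\psi\rVert_{\cS_{\delta,Z}}^2+\delta^2\lVert\zeta\rVert_{\RR^d}^2
 \ge\delta^{NM}\bigl(\lVert\psi\rVert_{\RR^d}^2+\lVert\nabla\psi\rVert_{\RR^d}^2\bigr).
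\]
\end{theorem}

On a finite cube, \cite{TV25} assumes that the off-diagonal entries of $A$ vanish on $\partial\Lambda_L$, and calls this (Dir). We work with the weaker condition of \cite[Remark~2.7]{TV25}:
\begin{itemize}
 \item[(Dir')] Whenever $i\ne l$, the entry $a^{il}=a^{li}$ is zero on the two faces $x_i=\pm L/2$ of $\overline{\Lambda_L}$.
\end{itemize}

\begin{theorem}[Equidistribution Theorem]\label{thm:equi}
Let $L\in\NN$ and assume \emph{(Dir')}. Let $V\in L^\infty(\Lambda_L)$, $\psi\in\Dom(H_L)$ and $\zeta\in L^2(\Lambda_L)$ satisfy $|H_L\psi|\le|V\psi|+|\zeta|$ almost everywhere. If $\delta\in(0,1/2)$ and $Z$ is $(1,\delta)$-equidistributed, then, with the same $N$ as in Theorem~\ref{thm:sampling},
\[
 \lVert\psi\rVert_{\cS_{\delta,Z}\cap\Lambda_L}^2+\delta^2\lVert\zeta\rVert_{\Lambda_L}^2
 \ge\delta^{NM}\bigl(\lVert\psi\rVert_{\Lambda_L}^2+\lVert\nabla\psi\rVert_{\Lambda_L}^2\bigr).
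\]
\end{theorem}

\begin{remark}
Theorems~2.3 and~2.6 of \cite{TV25} are these statements without the gradient term, and with $\delta$ below a threshold $\delta_0(d,\tE,\tL)<1/2$. As there, lattices of arbitrary mesh size are covered by scaling.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Why chaining can be avoided}

A Carleman estimate with pole $z_j$ and large parameter $\alpha$ bounds $\psi$ on a middle region by an inner term and an outer term. To sum over $j$ and absorb the outer terms, two things are needed. The middle regions must cover the domain, and the coefficient of the outer term must tend to zero as $\alpha\to\infty$.

In \cite[Theorem~4.1]{TV25} this coefficient is a multiple of $(R_2\mu_1\tE/r_3)^{2\alpha}$. Here $R_2$ is the radius at which the middle region ends, $r_3$ is the radius at which the outer one begins, and $\mu_1$ is the loss incurred in comparing the weight function with $|x|$. Since $\mu_1\ge\tL r_3$, the base of this power exceeds one as soon as $\tL R_2>1$. For large $\tL$ the middle regions must therefore be small, and chains are needed to reach the rest of the cell.

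However, the weight is a strictly monotone function of an ellipsoidal distance $\sigma$ from the pole. We compare its values at $\sigma=\rho$ and $\sigma=2\rho$ with each other, rather than each of them with $|x|$. This gives the coefficient $2^{-\kappa\alpha}$ with some $\kappa>0$, for every $\rho$ and every $\tL$. The number $\kappa$ may be very small, but this affects only the size of $N$. The interpolation inequality, the chaining theorem and their auxiliary lemmas \cite[6.1--6.4]{TV25} all drop out.

We also keep $|\nabla\psi|^2$ on the left-hand side throughout. The gradient in the outer term is then absorbed directly, and a Caccioppoli inequality is needed on the small ball only.

\subsection{Origin of the ingredients}

The scheme of adding and absorbing is that of \cite[Section~5]{TV25}, and the odd reflection is that of \cite[Appendix~A]{TV25}, done here in one step.

The Carleman estimate below is not new. It is a non-explicit form of the estimate in \cite{NRT19}, whose weight goes back to Escauriaza and Vessella \cite{EV03} and to \cite{BK05}. Rellich's identity is a standard tool for such estimates, see \cite{EV03,BV17}. The function $\mu$ and the vector field $A(x)x$ are familiar from the frequency function method of Garofalo and Lin \cite{GL86}; Davey \cite{Dav25} uses that method to obtain local vanishing order bounds with the exponents in \eqref{eq:M}. Our derivation is short because no constants have to be tracked, and because the radial factor of the multiplier is chosen to make the gradient term and the zeroth order term positive at the same time.

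\section{Carleman estimate}\label{sec:carleman}

In this section and the next, $A$ satisfies \eqref{eq:A} on all of $\RR^d$. For $z\in\RR^d$ let $\sigma_z(x)=|A(z)^{-1/2}(x-z)|$. Then
\begin{equation}\label{eq:sigma}
 \tE^{-1/2}|x-z|\le\sigma_z(x)\le\tE^{1/2}|x-z|.
\end{equation}

\begin{theorem}[Carleman estimate]\label{thm:carleman}
Let $R>0$. There are $\kappa>0$ and $C_0,\alpha_0\ge1$, depending only on $d$, $\tE$, $\tL$ and $R$, such that for each $\alpha\ge\alpha_0$ there is a function $W\colon(0,R]\to(0,\infty)$ with the following two properties. First,
\begin{equation}\label{eq:W}
 (t/s)^{\kappa\alpha}\le\frac{W(s)}{W(t)}\le(t/s)^{3\alpha}\qquad\text{for }0<s\le t\le R.
\end{equation}
Second, for all $z\in\RR^d$ and all $u\in H^2(\RR^d)$ with compact support in $\{0<\sigma_z<R\}$,
\begin{equation}\label{eq:carleman}
 \int W(\sigma_z)\bigl(\alpha^3|u|^2+\alpha|\nabla u|^2\bigr)\le C_0\int W(\sigma_z)\,|Pu|^2.
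\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Normalization.}
Let $S=A(z)^{1/2}$. The substitution $x\mapsto z+Sx$ replaces $A$ by $S^{-1}A(z+S\,\cdot)S^{-1}$, whose ellipticity and Lipschitz constants are bounded in terms of $d,\tE,\tL$. We may thus assume that $z=0$, $A(0)=I$ and $\sigma_z(x)=|x|=:r$. Since $A$ is real and $P\colon H^2\to L^2$ is bounded, we may also assume that $u$ is real-valued and smooth.

Put
\[
 X=A(x)x,\qquad Df=X^\T\nabla f,\qquad \mu=\frac{x^\T A(x)x}{r^2}=1+\frac{x^\T(A(x)-I)x}{r^2}.
\]
By ellipticity, $\mu$ is bounded above and away from zero. The symbol $O(\cdot)$ denotes bounds which hold almost everywhere, with constants depending only on $d,\tE,\tL$. From $A-I=O(r)$ and $\partial_kA=O(1)$ we get
\begin{equation}\label{eq:X}
 X=O(r),\qquad(\partial_iX^k)_{i,k}=I+O(r),\qquad\mu=1+O(r),\qquad\nabla\mu=O(1).
\end{equation}
Since $Dr=\mu r$, it follows for $p\in\{2-d,-d,-2\}$ and $s\in\RR$ that
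\begin{equation}\label{eq:div}
 \diver(r^p\e^{sr}X)=r^p\e^{sr}\bigl(\diver X+p\mu+s\mu r\bigr)=r^p\e^{sr}\bigl(d+p+s\mu r+O(r)\bigr).
\end{equation}
The error term does not depend on $s$.

\medskip\noindent
\emph{Step 2: Conjugation.}
For a number $\lambda\ge1$ to be fixed below, let
\[
 \phi(r)=\int_r^R\frac{\e^{-\lambda t}}{t}\,\mathrm dt,\qquad v=\e^{\alpha\phi}u,\qquad F=\e^{\alpha\phi}Pu.
\]
Then
\begin{equation}\label{eq:grad}
 \e^{\alpha\phi}\nabla u=\nabla v+\alpha r^{-2}\e^{-\lambda r}v\,x,
\end{equation}
and one more differentiation gives
\[
 F=Pv+2\alpha r^{-2}\e^{-\lambda r}Dv+\alpha^2\mu r^{-2}\e^{-2\lambda r}v+\alpha\diver(r^{-2}\e^{-\lambda r}X)\,v.
\]
We multiply this identity by $2m\,Dv$, where $m(r)=r^{2-d}\e^{\lambda r}$, and integrate. The four terms, in this order, give
\[
 2\int mF\,Dv=I_1+I_2+I_3+I_4.
\]

\medskip\noindent
\emph{Step 3: The four terms.}
Let $q=\nabla v^\T A\nabla v$, so that $2\nabla v^\T A\,\partial_k\nabla v=\partial_kq-\nabla v^\T(\partial_kA)\nabla v$. Two integrations by parts yield Rellich's identity
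\begin{align*}
 I_1&=-2\int\nabla v^\T A\nabla(m\,Dv)\\
 &=\int\Bigl(\diver(mX)\,q+m\sum_kX^k\,\nabla v^\T(\partial_kA)\nabla v
 -2m\sum_{i,k}(A\nabla v)_i\,\partial_iX^k\,\partial_kv-\frac{2m'}{r}(Dv)^2\Bigr).
\end{align*}
By \eqref{eq:X} and \eqref{eq:div}, the first three summands are $(2+\lambda\mu r+O(r))mq$, $O(r)mq$ and $(-2+O(r))mq$. Hence
\[
 I_1=\int\bigl(\lambda\mu+O(1)\bigr)\e^{\lambda r}r^{3-d}q-2\int(2-d+\lambda r)\e^{\lambda r}r^{-d}(Dv)^2.
\]
The second term is
\[
 I_2=4\alpha\int r^{-d}(Dv)^2.
\]
In the third we write $2v\,Dv=D(v^2)$, integrate by parts, and use \eqref{eq:div} and $D\mu=O(r)$:
\[
 I_3=-\alpha^2\int\diver(\mu r^{-d}\e^{-\lambda r}X)\,v^2
 =\alpha^2\int\bigl(\lambda\mu^2+O(1)\bigr)\e^{-\lambda r}r^{1-d}v^2.
\]
Now fix $\lambda=\lambda(d,\tE,\tL)$ so large that the brackets $\lambda\mu+O(1)$ and $\lambda\mu^2+O(1)$ are at least one. For the rest of this proof, $C$ denotes constants depending only on $d,\tE,\tL,R$.

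With $\lambda$ fixed, \eqref{eq:div} shows that
\[
 I_4=(d-2)\alpha\int r^{-d}D(v^2)+\alpha\int O(r^{1-d})\,v\,Dv
 \ge-C\alpha\int r^{1-d}v^2-\alpha\int r^{-d}(Dv)^2.
\]
Here the first integral was integrated by parts, using $\diver(r^{-d}X)=O(r^{1-d})$. For the second we used Young's inequality and $r\le R$.

\medskip\noindent
\emph{Step 4: Conclusion.}
We have $2mF\,Dv\le\alpha r^{-d}(Dv)^2+\alpha^{-1}\e^{2\lambda R}r^{4-d}F^2$. With $\kappa=\e^{-\lambda R}$, Step~3 therefore gives
\[
 \int r^{3-d}q+(\kappa\alpha^2-C\alpha)\int r^{1-d}v^2+(2\alpha-C)\int r^{-d}(Dv)^2\le\frac C\alpha\int r^{4-d}F^2.
\]
If $\alpha_0$ is large, the second coefficient is at least $\kappa\alpha^2/2$ and the third is non-negative. By \eqref{eq:grad} we have $\e^{\alpha\phi}|\nabla u|\le|\nabla v|+\alpha|v|/r$, and so
\[
 \int\e^{2\alpha\phi}\bigl(\alpha^3r^{1-d}u^2+\alpha r^{3-d}|\nabla u|^2\bigr)\le C\int\e^{2\alpha\phi}r^{4-d}|Pu|^2.
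\]
As $r\le R$, this implies \eqref{eq:carleman} with $W(r)=r^{4-d}\e^{2\alpha\phi(r)}$. Finally, if $\alpha_0\ge\max\{d,3/\kappa\}$, then
\[
 -\frac{rW'(r)}{W(r)}=2\alpha\e^{-\lambda r}+d-4\in[\kappa\alpha,3\alpha]\qquad\text{for }0<r\le R.
\]
Dividing by $r$ and integrating from $s$ to $t$ gives \eqref{eq:W}.
\end{proof}

\section{Three balls inequality}\label{sec:three}

From now on $C\ge1$ denotes constants which depend only on $d,\tE,\tL$ and may change from line to line. We set
\[
 R_*=6\sqrt d\,\tE\qquad\text{and}\qquad E=|\psi|^2+|\nabla\psi|^2.
\]

\begin{theorem}[Three balls inequality]\label{thm:three}
There are $\kappa>0$ and $K_0,C\ge1$, depending only on $d,\tE,\tL$, such that the following holds. Let $M\ge1$, and let $\psi\in H^2_{\mathrm{loc}}(\RR^d)$ and $\zeta\in L^2_{\mathrm{loc}}(\RR^d)$ satisfy
\begin{equation}\label{eq:ineq}
 |P\psi|\le M^{3/2}|\psi|+M^{1/2}|\nabla\psi|+|\zeta|
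\end{equation}
almost everywhere. Then for all $z\in\RR^d$, $\delta\in(0,1/2)$ and $\alpha\ge K_0M$,
\begin{equation}\label{eq:three}
 \int_{B(2\sqrt d,z)}E\le\Bigl(\frac C\delta\Bigr)^{9\alpha}\Bigl(\lVert\psi\rVert_{B(\delta,z)}^2+\lVert\zeta\rVert_{B(R_*,z)}^2\Bigr)+C\,2^{-\kappa\alpha}\int_{B(R_*,z)}E.
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma=\sigma_z$, $\rho=2\sqrt{d\tE}$ and $\epsilon=\delta/(4\sqrt{\tE})$. By \eqref{eq:sigma},
\begin{equation}\label{eq:inclusions}
 \{\sigma<2\epsilon\}\subset B(\delta/2,z),\qquad B(2\sqrt d,z)\subset\{\sigma<\rho\},\qquad\{\sigma<3\rho\}\subset B(R_*,z).
\end{equation}
We use Theorem~\ref{thm:carleman} with $R=3\rho$ and put $K_0=\max\{\alpha_0,8C_0\}$. After multiplying $W$ by a constant we have $W(\rho)=1$. Then \eqref{eq:W} gives
\begin{equation}\label{eq:Wbounds}
 W\ge1\ \text{ on }(0,\rho],\qquad W\le(\rho/\epsilon)^{3\alpha}\ \text{ on }[\epsilon,3\rho],\qquad W\le2^{-\kappa\alpha}\ \text{ on }[2\rho,3\rho].
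\end{equation}

Let $\eta$ be a smooth function of $\sigma$ with values in $[0,1]$, compactly supported in $\{\epsilon<\sigma<3\rho\}$ and equal to one on $\{2\epsilon\le\sigma\le2\rho\}$. With the usual choice of such a cutoff,
\[
 g:=|\nabla\eta|+|P\eta|\le C\epsilon^{-2}\,\mathbf 1_{\{\epsilon<\sigma<2\epsilon\}}+C\,\mathbf 1_{\{2\rho<\sigma<3\rho\}}.
\]
The function $u=\eta\psi$ satisfies $Pu=\eta P\psi+2\nabla\eta^\T A\nabla\psi+\psi P\eta$ and $\eta\nabla\psi=\nabla u-\psi\nabla\eta$. Thus \eqref{eq:ineq} implies
\[
 |Pu|^2\le4M^3|u|^2+4M|\nabla u|^2+4\eta^2|\zeta|^2+CMg^2E.
\]
We insert this in \eqref{eq:carleman}. Since $\alpha\ge8C_0M$, the first two terms contribute at most half of the left-hand side. Absorbing them and dividing by $\alpha\ge M\ge1$, we obtain
\[
 \int W(\sigma)\bigl(|u|^2+|\nabla u|^2\bigr)\le C\int W(\sigma)\bigl(\eta^2|\zeta|^2+g^2E\bigr).
\]
The left-hand side is at least the integral of $E$ over $\{2\epsilon<\sigma<\rho\}$. We add the integral of $E$ over $\{\sigma<2\epsilon\}$ to both sides. By \eqref{eq:inclusions}, \eqref{eq:Wbounds} and $\epsilon^{-4}(\rho/\epsilon)^{3\alpha}\le(C/\delta)^{7\alpha}$, this gives
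\begin{equation}\label{eq:almost}
 \int_{B(2\sqrt d,z)}E\le\Bigl(\frac C\delta\Bigr)^{7\alpha}\Bigl(\int_{B(\delta/2,z)}E+\lVert\zeta\rVert_{B(R_*,z)}^2\Bigr)+C\,2^{-\kappa\alpha}\int_{B(R_*,z)}E.
\end{equation}

It remains to remove the gradient on the small ball, which is Caccioppoli's argument. Take $\chi\in C_{\mathrm c}^\infty(B(\delta,z))$ with $0\le\chi\le1$, $\chi=1$ on $B(\delta/2,z)$ and $|\nabla\chi|\le4/\delta$. Integrating $\chi^2\overline\psi P\psi$ by parts and using \eqref{eq:ineq}, we find
\[
 \tE^{-1}\int\chi^2|\nabla\psi|^2\le\int_{B(\delta,z)}|\psi|\Bigl(M^{3/2}|\psi|+|\zeta|+\bigl(M^{1/2}+8\tE/\delta\bigr)\chi|\nabla\psi|\Bigr).
\]
By Young's inequality,
\[
 \int_{B(\delta/2,z)}E\le C\bigl(M^{3/2}+\delta^{-2}\bigr)\Bigl(\lVert\psi\rVert_{B(\delta,z)}^2+\lVert\zeta\rVert_{B(\delta,z)}^2\Bigr).
\]
Since $M^{3/2}\le\alpha^2\le4^\alpha\le\delta^{-2\alpha}$, the prefactor is at most $(C/\delta)^{2\alpha}$. Together with \eqref{eq:almost} this proves \eqref{eq:three}.
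\end{proof}

\section{Covering argument and the proof of Theorems \ref{thm:sampling} and \ref{thm:equi}}\label{sec:covering}

We shall use interior regularity in the following form \cite[Theorem~8.8]{GT01}: if $A$ satisfies \eqref{eq:A} on $\RR^d$, $\psi\in H^1_{\mathrm{loc}}(\RR^d)$ and $P\psi\in L^2_{\mathrm{loc}}(\RR^d)$, then $\psi\in H^2_{\mathrm{loc}}(\RR^d)$.

\begin{proof}[Proof of Theorems~\ref{thm:sampling} and~\ref{thm:equi}]
Let $L\in\NN\cup\{\infty\}$ and let $M$ be given by \eqref{eq:M}. Then $\lVert V\rVert_\infty+\lVert c\rVert_\infty\le M^{3/2}$ and $\lVert b\rVert_\infty\le M^{1/2}$. Hence $P\psi\in L^2(\Lambda_L)$, and \eqref{eq:ineq} holds on $\Lambda_L$. If $L$ is finite, we extend $A$, $\psi$ and $\zeta$ to $\RR^d$ by Lemma~\ref{lem:extension}. In either case \eqref{eq:A} and \eqref{eq:ineq} hold on $\RR^d$, and $\psi\in H^2_{\mathrm{loc}}(\RR^d)$. So Theorem~\ref{thm:three} applies.

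Let $J=\ZZ^d\cap\Lambda_L$. The three families of balls around the points $z_j$, $j\in J$, have the following properties.
\begin{itemize}
 \item[(i)] The balls $B(\delta,z_j)$ are disjoint subsets of $\cS_{\delta,Z}\cap\Lambda_L$. Indeed, $\Lambda_1+j\subset\Lambda_L$ for $j\in J$, because $L$ is an integer or infinite.
 \item[(ii)] The balls $B(2\sqrt d,z_j)$ cover $\Lambda_L$. Indeed, rounding the coordinates of $x\in\Lambda_L$ towards zero gives a point $j\in J$ with $|x-z_j|<\frac32\sqrt d$.
 \item[(iii)] For $f=E$ and for $f=|\zeta|^2$ we have $\sum_{j\in J}\int_{B(R_*,z_j)}f\le C\int_{\Lambda_L}f$. Indeed, no point lies in more than $(2R_*+2)^d$ of these balls. If $L$ is finite, their union meets at most $(2R_*+3)^d$ of the cubes $\Lambda_L+Lk$, $k\in\ZZ^d$, and $f$ has the same integral over each of these cubes.
\end{itemize}
Summing \eqref{eq:three} with $z=z_j$ over $j\in J$, we obtain a constant $C_1=C_1(d,\tE,\tL)\ge1$ such that for all $\alpha\ge K_0M$
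\[
 \int_{\Lambda_L}E\le\Bigl(\frac{C_1}\delta\Bigr)^{9\alpha}\Bigl(\lVert\psi\rVert_{\cS_{\delta,Z}\cap\Lambda_L}^2+\lVert\zeta\rVert_{\Lambda_L}^2\Bigr)+C_12^{-\kappa\alpha}\int_{\Lambda_L}E.
\]
Choose $K=K(d,\tE,\tL)\ge K_0$ with $C_12^{-\kappa K}\le1/2$, and take $\alpha=KM$. The last integral is finite because $\psi\in H^1(\Lambda_L)$, so it can be absorbed:
\[
 \int_{\Lambda_L}E\le\frac2{\delta^2}\Bigl(\frac{C_1}\delta\Bigr)^{9KM}\Bigl(\lVert\psi\rVert_{\cS_{\delta,Z}\cap\Lambda_L}^2+\delta^2\lVert\zeta\rVert_{\Lambda_L}^2\Bigr).
\]
As $\delta<1/2$ and $M\ge1$, the prefactor is at most $\delta^{-NM}$ with $N=3+9K(1+\log_2C_1)$.
\end{proof}

\appendix

\section{Extension by reflection}\label{sec:extension}

\begin{lemma}\label{lem:extension}
Let $L\in\NN$, and let $A$ satisfy \eqref{eq:A} on $\Lambda_L$ as well as \emph{(Dir')}. Let $\psi\in H_0^1(\Lambda_L)$ and $\zeta,P\psi\in L^2(\Lambda_L)$, and assume \eqref{eq:ineq} on $\Lambda_L$. Then $A$, $\psi$ and $\zeta$ have extensions to $\RR^d$ such that
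\begin{itemize}
 \item[(a)] $A$ is symmetric and satisfies \eqref{eq:A} on $\RR^d$ with the same constants;
 \item[(b)] $\psi\in H^1_{\mathrm{loc}}(\RR^d)$, and the integrals of $|\psi|^2$, $|\nabla\psi|^2$ and $|\zeta|^2$ over $\Lambda_L+Lk$ do not depend on $k\in\ZZ^d$;
 \item[(c)] $P\psi\in L^2_{\mathrm{loc}}(\RR^d)$, and \eqref{eq:ineq} holds on $\RR^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k\in\ZZ^d$ let $T_k=\operatorname{diag}((-1)^{k_1},\dots,(-1)^{k_d})$ and $s_k=\det T_k$. The map $\Phi_k(y)=Lk+T_ky$ sends $\Lambda_L$ onto $Q_k=\Lambda_L+Lk$. On $Q_k$ we define
\[
 \hat A\circ\Phi_k=T_kAT_k,\qquad\hat\psi\circ\Phi_k=s_k\psi,\qquad\hat\zeta\circ\Phi_k=\zeta,\qquad h\circ\Phi_k=s_kP\psi.
\]

(a) Conjugation by $T_k$ preserves symmetry, eigenvalues and the row sum norm. So \eqref{eq:A} holds on each closed cube $\overline{Q_k}$. A point of $\overline{Q_k}\cap\overline{Q_{k'}}$ has the same preimage $y$ under $\Phi_k$ and $\Phi_{k'}$, and $|y_i|=L/2$ whenever $k_i\ne k_i'$. By (Dir') this gives $T_kA(y)T_k=T_{k'}A(y)T_{k'}$. Hence $\hat A$ is well defined and continuous on $\RR^d$. The global Lipschitz bound follows by cutting a segment into pieces, each of which lies in one closed cube.

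(b) The function $\hat\psi$ is a locally finite sum of elements of $H_0^1(Q_k)$, extended by zero. Therefore $\hat\psi\in H^1_{\mathrm{loc}}(\RR^d)$ and $(\nabla\hat\psi)\circ\Phi_k=s_kT_k\nabla\psi$. The claim about the integrals follows because $\Phi_k$ is an isometry.

(c) For $\varphi\in C_{\mathrm c}^\infty(\RR^d)$ consider the smooth function $\tilde\varphi=\sum_ks_k\,\varphi\circ\Phi_k$. On the face $y_i=\pm L/2$ we have $\Phi_k=\Phi_{k'}$ and $s_k=-s_{k'}$, where $k'=k\pm(-1)^{k_i}e_i$ and $e_i$ is the $i$-th unit vector. The map $k\mapsto k'$ is an involution, so the terms cancel in pairs. Thus $\tilde\varphi$ vanishes on $\partial\Lambda_L$, and its restriction to $\Lambda_L$ belongs to $H_0^1(\Lambda_L)$. Changing variables in each $Q_k$, we get
\[
 \int_{\RR^d}\nabla\varphi^\T\hat A\nabla\hat\psi=\int_{\Lambda_L}\nabla\tilde\varphi^\T A\nabla\psi=-\int_{\Lambda_L}\tilde\varphi\,P\psi=-\int_{\RR^d}\varphi\,h.
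\]
Hence $\diver(\hat A\nabla\hat\psi)=h\in L^2_{\mathrm{loc}}(\RR^d)$. Each term of \eqref{eq:ineq} takes the same value at $\Phi_k(y)$ as at $y$, so \eqref{eq:ineq} holds almost everywhere on $\RR^d$.
\end{proof}

\begin{thebibliography}{NTTV18}

\bibitem[BK05]{BK05}
J.~Bourgain and C.~E. Kenig.
On localization in the continuous Anderson--Bernoulli model in higher dimension.
\emph{Invent. Math.}, 161:389--426, 2005.

\bibitem[BTV17]{BTV17}
D.~Borisov, M.~Tautenhahn, and I.~Veseli\'c.
Scale-free quantitative unique continuation and equidistribution estimates for solutions of elliptic differential equations.
\emph{J. Math. Phys.}, 58:121502, 2017. arXiv:1512.06347.

\bibitem[BV17]{BV17}
L.~Baldassari and S.~Vessella.
A straightforward proof of Carleman estimate for second order elliptic operator and a three sphere inequality.
arXiv:1711.06647, 2017.

\bibitem[Dav25]{Dav25}
B.~Davey.
A frequency function approach to quantitative unique continuation for elliptic equations.
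arXiv:2506.19130, 2025.

\bibitem[DV20]{DV20}
A.~Dicke and I.~Veseli\'c.
Unique continuation for the gradient of eigenfunctions and Wegner estimates for random divergence-type operators.
arXiv:2003.09849, 2020.

\bibitem[EV03]{EV03}
L.~Escauriaza and S.~Vessella.
Optimal three cylinder inequalities for solutions to parabolic equations with Lipschitz leading coefficients.
In \emph{Inverse Problems: Theory and Applications}, Contemp. Math. 333, pages 79--87. Amer. Math. Soc., 2003.

\bibitem[GL86]{GL86}
N.~Garofalo and F.-H. Lin.
Monotonicity properties of variational integrals, $A_p$ weights and unique continuation.
\emph{Indiana Univ. Math. J.}, 35:245--268, 1986.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Classics in Mathematics. Springer, 2001.

\bibitem[Kle13]{Kle13}
A.~Klein.
Unique continuation principle for spectral projections of Schr\"odinger operators and optimal Wegner estimates for non-ergodic random Schr\"odinger operators.
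\emph{Comm. Math. Phys.}, 323:1229--1246, 2013.

\bibitem[NRT19]{NRT19}
I.~Naki\'c, C.~Rose, and M.~Tautenhahn.
A quantitative Carleman estimate for second-order elliptic operators.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 149:915--938, 2019. arXiv:1502.07575.

\bibitem[NTTV18]{NTTV18}
I.~Naki\'c, M.~T\"aufer, M.~Tautenhahn, and I.~Veseli\'c.
Scale-free unique continuation principle for spectral projectors, eigenvalue-lifting and Wegner estimates for random Schr\"odinger operators.
\emph{Anal. PDE}, 11:1049--1081, 2018. arXiv:1609.01953.

\bibitem[RV13]{RV13}
C.~Rojas-Molina and I.~Veseli\'c.
Scale-free unique continuation estimates and applications to random Schr\"odinger operators.
\emph{Comm. Math. Phys.}, 320:245--274, 2013. arXiv:1210.5623.

\bibitem[TV20]{TV20}
M.~Tautenhahn and I.~Veseli\'c.
Sampling and equidistribution theorems for elliptic second order operators, lifting of eigenvalues, and applications.
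\emph{J. Differential Equations}, 268:7669--7714, 2020.

\bibitem[TV25]{TV25}
M.~Tautenhahn and I.~Veseli\'c.
Corrected version of \cite{TV20}, with the same title.
arXiv:2505.16655, 2025.

\end{thebibliography}

\end{document}
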